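\documentclass[a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\eps{\varepsilon}
\def\pa{\partial}
\def\calH{{\mathcal H}}
\def\calA{{\mathcal A}}
\def\calL{{\mathcal L}}
\def\calE{{\mathcal E}}
\def\calF{{\mathcal F}}
\def\hh{{\mathfrak h}}
\def\Fav{F_{\rm av}}
\def\Zav{Z_{\rm av}}
\def\Tmax{T_{\rm max}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Magnetic confinement: critical data and infinite times]
{Strong magnetic confinement in nonlinear Schr\"odinger equations: critical data, exact rate and infinite times}
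\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the three-dimensional Schr\"odinger equation with nonlinearity $|\psi|^{2\sigma}\psi$ in a constant magnetic field of strength $\eps^{-2}$. We justify the averaged model of Frank, M\'ehats and Sparber for data in the magnetic Sobolev space of order $\max\{1,\frac32-\frac1\sigma\}$, which is scaling critical for $\sigma\ge2$. If the potential along the field is quadratic up to a bounded term, the error is of order exactly $\eps^2$ for every nonzero datum; in the energy space the known bound was $O(\eps)$. Without potential and for $\sigma\ge2$, the estimate is uniform over all $t\ge0$ whenever the averaged solution scatters. This covers large data for the defocusing quintic and septic equations, and yields global existence and scattering for energy-supercritical equations in strong fields.
\end{abstract}

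\maketitle

\section{Introduction}\label{sec:intro}

This paper concerns the limit $\eps\to0_+$ in the nonlinear Schr\"odinger equation (NLS)
\[
i\pa_t\psi=\frac12(-i\nabla+A^\eps)^2\psi+V(z)\psi+\lambda\eps^{2\sigma}|\psi|^{2\sigma}\psi,
\qquad A^\eps=\frac1{2\eps^2}(-x_2,x_1,0).
\]
Here $(x,z)\in\R^2\times\R$, $\sigma\in\N$ and $\lambda\in\R$. The potential $V$ is real and smooth, and all its derivatives of order at least two are bounded. The field confines the solution to the scale $\eps$ in $x$, so one passes to $\psi^\eps(t,x,z)=\eps\psi(t,\eps x,z)$. With $f(u)=|u|^{2\sigma}u$, the problem becomes
\begin{equation}\label{NLS}
i\pa_t\psi^\eps=\frac1{\eps^2}\calH\psi^\eps+\calH_z\psi^\eps+\lambda f(\psi^\eps),\qquad \psi^\eps|_{t=0}=\psi_0,
\end{equation}
where
\[
\calH=\frac12\Big(-i\nabla_x+\frac12x^\perp\Big)^2,\qquad x^\perp=(-x_2,x_1),\qquad \calH_z=-\frac12\pa_z^2+V(z).
\]
The spectrum of the Landau Hamiltonian $\calH$ consists of the eigenvalues $n+\frac12$, $n\in\N_0$, and we write $P_n$ for the corresponding projections.

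The filtered function $\phi^\eps=e^{it\calH/\eps^2}\psi^\eps$ solves
\begin{equation}\label{filtered}
i\pa_t\phi^\eps=\calH_z\phi^\eps+\lambda F(t/\eps^2,\phi^\eps),\qquad F(\theta,u)=e^{i\theta\calH}f(e^{-i\theta\calH}u),
\end{equation}
and $F$ is $2\pi$-periodic in $\theta$. Replacing $F$ by its mean gives the model introduced by Frank, M\'ehats and Sparber \cite{FMS},
\begin{equation}\label{av}
i\pa_t\phi=\calH_z\phi+\lambda\Fav(\phi),\quad \phi|_{t=0}=\psi_0,\qquad \Fav(u)=\frac1{2\pi}\int_0^{2\pi}F(\theta,u)\,d\theta .
\end{equation}

We work in magnetic Sobolev spaces, which impose no moment condition in $x$. Put $\calA=-\frac12\pa_z^2$ if $V$ is bounded, and $\calA=\frac12(-\pa_z^2+z^2)$ otherwise. Let
\[
\calL=\calH+\calA,\qquad X^\kappa=D(\calL^{\kappa/2})\subset L^2(\R^3),\qquad \|u\|_{X^\kappa}=\|\calL^{\kappa/2}u\|_{L^2}.
\]
For $k=1,2$, the space $X^k$ contains $\Sigma^k=\{u\in H^k:\ |(x,z)|^ku\in L^2\}$. Throughout the paper
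\[
s=\max\Big\{1,\frac32-\frac1\sigma\Big\}.
\]
For $\sigma=1,2$, $X^s$ is the energy space. For $\sigma\ge2$, $s$ is the scaling-critical exponent of NLS in $\R^3$. Set $U(t)=e^{-it\calH_z}$. When $V=0$, we say that $\phi$ \emph{scatters} if it exists for all $t\ge0$ and $U(-t)\phi(t)$ has a limit $\phi_+$ in $X^s$ as $t\to\infty$.

Our main result reads as follows.

\begin{theorem}\label{thmmain}
Let $\sigma\in\N$, $\lambda\in\R$ and $\psi_0\in X^s$.

\noindent{\rm (i)} Equation \eqref{av} has a unique maximal solution $\phi\in C([0,\Tmax);X^s)$. Let $I=[0,T]$ with $0<T<\Tmax$. For all sufficiently small $\eps$, equation \eqref{NLS} has a unique solution $\psi^\eps\in C(I;X^s)\cap L^{2\sigma}(I;L^\infty(\R^3))$, and
\[
\lim_{\eps\to0}\ \sup_{t\in I}\big\|\psi^\eps(t)-e^{-it\calH/\eps^2}\phi(t)\big\|_{X^s}=0 .
\]

\noindent{\rm (ii)} Assume either that $V(z)=\frac b2z^2+V_1(z)$ with $b\in\R$ and $V_1$ bounded, or that $\calA\psi_0\in L^2$. Then there are constants $c,C$ such that, for all sufficiently small $\eps$,
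\begin{equation}\label{rate}
c\,\eps^2\le\sup_{t\in I}\big\|\psi^\eps(t)-e^{-it\calH/\eps^2}\phi(t)\big\|_{L^2}\le C\eps^2,
\end{equation}
and $c>0$ unless $\lambda=0$ or $\psi_0=0$.

\noindent{\rm (iii)} Let $V=0$ and $\sigma\ge2$, and assume that $\phi$ scatters. Then {\rm(i)} and {\rm(ii)} hold with $I=[0,\infty)$. Moreover, for small $\eps$ there is $\phi_+^\eps\in X^s$ with
\[
\lim_{t\to\infty}\big\|\psi^\eps(t)-e^{-it\calH/\eps^2}U(t)\phi^\eps_+\big\|_{X^s}=0,\qquad \|\phi_+^\eps-\phi_+\|_{L^2}\le C\eps^2,
\]
and $\phi_+^\eps\to\phi_+$ in $X^s$ as $\eps\to0$.

\noindent{\rm (iv)} Let $V=0$ and $\lambda>0$. Then $\phi$ scatters, whatever the size of $\psi_0$, in each of the following cases:
\begin{itemize}
\item $\sigma=2$ and $z\psi_0\in L^2$;
\item $\sigma=3$;
\item $\sigma\ge4$ and $\psi_0=P_n\psi_0$ for some $n$.
\end{itemize}
\end{theorem}

In \cite{FMS} the upper bound in \eqref{rate} is proved for $\psi_0\in\Sigma^2$ on bounded time intervals. Item (ii) contains that estimate. Kawakami \cite{K1} obtained convergence in the $\Sigma^2$ norm for such data. For $\sigma=1,2$ and $\psi_0\in\Sigma^1$ he proved convergence in $\Sigma^1$ with an $L^2$ error $O(\eps)$, and he left open whether this rate is optimal. By (ii) it is not optimal for bounded or harmonic potentials: the true rate is $\eps^2$. For $\sigma\ge3$ we know of no earlier convergence result below $\Sigma^2$.

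For infinite times, the closest result is \cite{K2}. It treats small, smooth and localized data for $\sigma=1$, $V=0$. It gives modified scattering and, for solutions with the same datum, an error bound $\eps^{1/20}(1+t)^\delta$ with a small $\delta>0$. In \cite{K3}, scattering for \eqref{av} is proved for $2<\sigma<4$ and data in $H^1$ with $|x|\psi_0\in L^2$, in the defocusing case and below the ground state in the focusing case. The case $\sigma=3$ of (iv) is a version of the defocusing result without the moment condition, and we give a short direct proof. The papers \cite{K1,K3} suggest that \eqref{av} should lead to global solutions of \eqref{NLS} for energy-supercritical powers. Items (iii) and (iv) confirm this. Global approximation by a resonant system, without a rate, also appears in the study of large-scale profiles for other partially confined equations that are not energy-supercritical \cite{HP,CGGLS,MSZZZ}.

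Since $X^s\not\subset L^\infty$, we replace the $L^\infty$ bootstrap of \cite{FMS} by an $L^{2\sigma}_tL^\infty$ estimate that is uniform in $\eps$; see \cite{ACS} for related global Strichartz estimates at fixed confinement. As in \cite{BCM,FMS}, the factor $\eps^2$ comes from an integration by parts in the fast time, which costs two derivatives in $z$. We recover one of them by combining local smoothing with maximal function estimates, a technique developed in \cite{KPV2} for NLS with derivative nonlinearities. Bilinear smoothing in $z$ was used for the cubic equation in \cite{HT,K2}.

\begin{remark}
For $\sigma\ge3$, the solutions in (iv) are not small solutions in disguise. The function $\Psi(t,x,z)=\eps^{1/\sigma}\psi^\eps(\eps^2t,x,\eps z)$ solves \eqref{NLS} with $\eps=1$, and its initial $X^s$ norm is of order $\eps^{1/\sigma-1/2}\to\infty$.
\end{remark}

\begin{remark}
We do not prove scattering for \eqref{av} with arbitrary data when $\sigma\ge4$, or without the moment in $z$ when $\sigma=2$. We also do not know whether the condition $\calA\psi_0\in L^2$ in (ii) can be dropped for every $V$.
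\end{remark}

Section \ref{sec:LWP} contains the linear estimates and the local theory. In Section \ref{sec:aver} we estimate the oscillatory terms and prove (i)--(iii). Item (iv) is proved in Section \ref{sec:long}.

\section{Linear estimates and well-posedness}\label{sec:LWP}

From now on $I$ is a bounded interval $[0,T]$ or, only if $V=0$ and $\sigma\ge2$, the half-line $[0,\infty)$. Implicit constants may depend on $\sigma,\lambda,V,I$, but not on $\eps\in(0,1]$. Norms in $\theta$ are taken over $(0,2\pi)$, and the scalar product is linear in its first argument.

The group $e^{-i\theta\calH}$ commutes with $\calA$ and $U(t)$, and it is unitary on every $X^\kappa$. The group $U(t)$ is bounded on $D(\calA)$, locally uniformly in $t$. This is clear for bounded $V$, and otherwise it is shown in the proof of \cite[Lemma 3.2]{FMS}. By interpolation, the operators $U(\pm t)$, $t\in I$, are uniformly bounded on $X^\kappa$ and on $D(\calA^{\kappa/2})$ for $0\le\kappa\le2$.

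\begin{lemma}\label{lem:prod}
Let $\kappa\ge0$ and $m=\|u\|_{L^\infty}+\|v\|_{L^\infty}$. Then
\begin{equation}\label{prod}
\|f(u)-f(v)\|_{X^\kappa}\lesssim m^{2\sigma}\|u-v\|_{X^\kappa}+m^{2\sigma-1}\big(\|u\|_{X^\kappa}+\|v\|_{X^\kappa}\big)\|u-v\|_{L^\infty}.
\end{equation}
The same holds with $D(\calA)$ in place of $X^\kappa$. For $\kappa=0$ the last term can be omitted.
\end{lemma}

\begin{proof}
We have $\calH=\frac12(\Pi_1^2+\Pi_2^2)$ with
\[
\Pi_1=e^{ix_1x_2/2}(-i\pa_{x_1})e^{-ix_1x_2/2},\qquad \Pi_2=e^{-ix_1x_2/2}(-i\pa_{x_2})e^{ix_1x_2/2}.
\]
This pair is unitarily equivalent to the momentum and position operators in one of two variables. The usual description of the Sobolev spaces of the harmonic oscillator (see \cite{BCM}) therefore gives
\[
\|u\|_{X^\kappa}\simeq\|u\|_{L^2}+\||\Pi_1|^\kappa u\|_{L^2}+\||\Pi_2|^\kappa u\|_{L^2}+\||\pa_z|^\kappa u\|_{L^2},
\]
with the additional term $\||z|^\kappa u\|_{L^2}$ if $V$ is unbounded. The map $f$ is a polynomial in $u,\bar u$ and commutes with multiplication by $e^{\pm ix_1x_2/2}$. Hence it suffices to apply the inequality $\|gh\|_{H^\kappa(\R)}\lesssim\|g\|_{L^\infty}\|h\|_{H^\kappa}+\|h\|_{L^\infty}\|g\|_{H^\kappa}$ on each line parallel to a coordinate axis. The weighted term and the case $\kappa=0$ follow from pointwise bounds.
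\end{proof}

For an interval $J$ we define
\[
\|u\|_{Z_\eps(J)}=\|e^{-it\calH/\eps^2}u(t)\|_{L^{2\sigma}_t(J;L^\infty)},\qquad
\|u\|_{\Zav(J)}=\|e^{-i\theta\calH}u(t)\|_{L^{2\sigma}_{t,\theta}(J\times(0,2\pi);L^\infty)}.
\]
Let $r=1-\frac1\sigma$ if $\sigma\ge2$, and $r=\frac14$ if $\sigma=1$. We write $\hh_0=L^2(\R^2)$ and $\hh_r=D(\calH^{r/2})\subset\hh_0$.

\begin{lemma}\label{lem:lin}
{\rm (a)} We have
\[
\|e^{-i\theta\calH}h\|_{L^{2\sigma}_\theta L^\infty(\R^2)}\lesssim\|h\|_{\hh_r},\qquad
\|e^{-i\theta\calH}u\|_{L^{2\sigma}_\theta L^\infty(\R^3)}\lesssim\|u\|_{X^s}.
\]
{\rm (b)} We have $\|U(t)u\|_{Z_\eps(I)}\lesssim\|u\|_{X^s}$. If $I$ is bounded and $J\subset I$, then
\[
\|U(t)u\|_{Z_\eps(J)}\lesssim(|J|+\eps^2)^{1/(2\sigma)}\|u\|_{X^s}.
\]
{\rm (c)} If $V=0$, $\sigma\ge2$ and $\kappa>\frac32-\frac2\sigma$, then $\|U(t)u\|_{\Zav(\R)}\lesssim\|u\|_{X^\kappa}$.
\end{lemma}

\begin{proof}
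Let $d(\theta)=\operatorname{dist}(\theta,2\pi\Z)$. By Mehler's formula \cite{AHS}, the kernel of $e^{-\zeta\calH}$, $\re\zeta>0$, is bounded by $(4\pi|\sinh(\zeta/2)|)^{-1}$. Since $|\sinh\frac{\tau+i\theta}2|^2=\sinh^2\frac\tau2+\sin^2\frac\theta2$, we get
\begin{equation}\label{mehler}
\|e^{-(\tau+i\theta)\calH}\|_{L^1(\R^2)\to L^\infty(\R^2)}\lesssim\frac{e^{-\tau/4}}{\tau+d(\theta)},\qquad\tau>0.
\end{equation}
In the variable $z$, the inequality $\|h\|_{L^\infty}^2\le\|h\|_{L^2}\|h'\|_{L^2}$ and the boundedness of $U(t)$ on $D(\calA^{1/2})$ give $\|U(t)e^{-\tau\calA/2}\|^2_{L^2\to L^\infty}\lesssim1+\tau^{-1/2}$. Hence
\begin{equation}\label{zkernel}
\|U(t)e^{-\tau\calA}U(-t')\|_{L^1(\R)\to L^\infty(\R)}\lesssim1+\tau^{-1/2},\qquad t,t'\in I.
\end{equation}
We insert these bounds into $\calL^{-\kappa}=\Gamma(\kappa)^{-1}\int_0^\infty\tau^{\kappa-1}e^{-\tau\calH}e^{-\tau\calA}d\tau$ and into the analogous formula for $\calH^{-r}$. As $\int_0^\infty\tau^{\alpha-1}(\tau+d)^{-1}d\tau=c_\alpha d^{\alpha-1}$ for $0<\alpha<1$, we find
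\begin{equation}\label{kernel1}
\begin{aligned}
\|e^{-i\theta\calH}\calH^{-r}\|_{L^1(\R^2)\to L^\infty(\R^2)}&\lesssim d(\theta)^{r-1},\\
\|e^{-i\theta\calH}U(t)\calL^{-s}U(-t')\|_{L^1(\R^3)\to L^\infty(\R^3)}&\lesssim d(\theta)^{s-3/2}.
\end{aligned}
\end{equation}

By the $TT^*$ argument, an $L^{2\sigma}L^\infty$ estimate holds as soon as convolution with the corresponding kernel bound maps $L^{(2\sigma)'}$ to $L^{2\sigma}$. By the Young and weak Young inequalities, it suffices that the kernel lie in $L^1$ if $\sigma=1$, and in $L^{\sigma,\infty}$ if $\sigma\ge2$. The right sides of \eqref{kernel1} are integrable over a period if $\sigma=1$, and they equal $d(\theta)^{-1/\sigma}$ if $\sigma\ge2$. This proves (a). In the same spaces, the norm of $t\mapsto d(t/\eps^2)^{s-3/2}$ on $\{|t|\le|J|\}$ is $O((|J|+\eps^2)^{1/\sigma})$. This proves (b) for bounded $I$.

Now let $V=0$ and $\sigma\ge2$. The kernel of $U(t)e^{-\tau\calA}$ is bounded by $|\tau+it|^{-1/2}\le\tau^{1/\sigma-1/2}|t|^{-1/\sigma}$. Therefore
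\begin{equation}\label{kernel2}
\|e^{-i\theta\calH}U(t)\calL^{-\kappa}\|_{L^1\to L^\infty}\lesssim\frac{g_\kappa(\theta)}{|t|^{1/\sigma}},\qquad
g_\kappa(\theta)=\int_0^\infty\frac{\tau^{\kappa-3/2+1/\sigma}e^{-\tau/4}}{\tau+d(\theta)}\,d\tau .
\end{equation}
Since $\|(\tau+d)^{-1}\|_{L^\sigma_\theta}\lesssim\tau^{1/\sigma-1}$, we have $g_\kappa\in L^\sigma_\theta$ for $\kappa>\frac32-\frac2\sigma$. Young's inequality in $\theta$ and the weak Young inequality in $t$ give (c).

To finish (b), we bound the kernel in $L^{\sigma,\infty}(\R)$ uniformly in $\eps$. For $|t|\le2\pi\eps^2$ we use \eqref{kernel1}. For the other $t$ we use \eqref{kernel2} with $\kappa=s$ and sum over periods: for every $\mu>0$,
\begin{align*}
\big|\{|t|>2\pi\eps^2:\ |t|^{-1/\sigma}g_s(t/\eps^2)>\mu\}\big|
&\le2\eps^2\sum_{n\ge1}\big|\{\theta\in(0,2\pi):\ g_s^\sigma>2\pi n\eps^2\mu^\sigma\}\big|\\
&\le\mu^{-\sigma}\|g_s\|_{L^\sigma_\theta}^\sigma.\qedhere
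\end{align*}
\end{proof}

The bounds \eqref{mehler} and \eqref{zkernel} with $\theta=t=t'=0$ also show that $X^2\subset L^\infty$. Moreover, the projection $P_{\le N}$ onto $\{\calH\le N\}$ satisfies
\begin{equation}\label{bern}
\|P_{\le N}h\|_{L^\infty(\R^2)}\lesssim N^{1/2}\|h\|_{\hh_0},\qquad N\ge1.
\end{equation}

Let $Y^\kappa=Y^\kappa(I)$ be the space of $u\in C(I;X^\kappa)$ for which
\[
\|u\|_{Y^\kappa}=\|u(0)\|_{X^\kappa}+\|(i\pa_t-\calH_z)u\|_{L^1(I;X^\kappa)}
\]
is finite. By Duhamel's formula and Minkowski's inequality, the estimates for free solutions extend to such functions. In particular, for $J\subset I$ with left endpoint $t_0$,
\begin{equation}\label{transfer}
\|u\|_{L^\infty(J;X^s)}+\|u\|_{Z_\eps(J)}+\|u\|_{\Zav(J)}\lesssim\|u(t_0)\|_{X^s}+\|(i\pa_t-\calH_z)u\|_{L^1(J;X^s)}.
\end{equation}
Lemma \ref{lem:prod} gives
\begin{equation}\label{tame}
\begin{aligned}
\|F(t/\eps^2,u)\|_{L^1(J;X^\kappa)}&\lesssim\|u\|_{Z_\eps(J)}^{2\sigma}\|u\|_{L^\infty(J;X^\kappa)},\\
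\|\Fav(u)\|_{L^1(J;X^\kappa)}&\lesssim\|u\|_{\Zav(J)}^{2\sigma}\|u\|_{L^\infty(J;X^\kappa)}.
\end{aligned}
\end{equation}

\begin{proposition}\label{prop:LWP}
Let $\psi_0\in X^s$.

\noindent{\rm (a)} Equation \eqref{av} has a unique maximal solution $\phi\in C([0,\Tmax);X^s)$, which depends continuously on $\psi_0$. If $\psi_0\in D(\calA)$, then $\phi\in C([0,\Tmax);D(\calA))$. If $\psi_0=P_n\psi_0$, then $\phi=P_n\phi$.

\noindent{\rm (b)} Equation \eqref{filtered} with datum $\psi_0$ has a unique maximal solution that is continuous in $X^s$ and has finite $Z_\eps$ norm on compact intervals. If its lifespan is finite, then its $Z_\eps$ norm over the lifespan is infinite.

\noindent{\rm (c)} Let $V=0$ and $\sigma\ge2$. Then $\phi$ scatters if and only if $\|\phi\|_{\Zav([0,\Tmax))}<\infty$. In that case $\phi\in Y^s([0,\infty))$.
\end{proposition}

\begin{proof}
(a) By Lemmas \ref{lem:prod} and \ref{lem:lin}(a), $\Fav$ is Lipschitz on bounded subsets of $X^s$ and of $X^s\cap D(\calA)$, and $\|\Fav(u)\|_{D(\calA)}\lesssim\|u\|_{X^s}^{2\sigma}\|u\|_{D(\calA)}$. Picard iteration and Gronwall's lemma give the first two claims, and show that $\|\phi(t)\|_{X^s}$ is unbounded if $\Tmax<\infty$. As observed in \cite{FMS}, $\Fav(u)=P_nf(u)$ when $u=P_nu$. So the iterates stay in the range of $P_n$ if $\psi_0$ lies there.

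(b) Let $B$ bound $\|U(t)\psi_0\|_{X^s}$ on $[0,1]$, and let $J\subset[0,1]$ start at $0$ and be so short that $\|U(t)\psi_0\|_{Z_\eps(J)}\le\eta$. Consider the set of $u\in C(J;X^s)$ with $\|u\|_{L^\infty X^s}\le2B$ and $\|u\|_{Z_\eps(J)}\le2\eta$. By \eqref{prod} and \eqref{transfer}, the Duhamel map is a contraction of this set when $\eta$ and $\eta^{2\sigma-1}B$ are small. Uniqueness follows from \eqref{prod} with $\kappa=0$ and Gronwall's lemma. If the $Z_\eps$ norm is finite on a bounded interval $[0,T^*)$, then Gronwall's lemma bounds the $X^s$ norm, and the nonlinearity lies in $L^1X^s$ by \eqref{tame}. The solution then has a limit at $T^*$ and can be continued.

(c) If the $\Zav$ norm is finite, the same argument shows that $\Tmax=\infty$ and $\Fav(\phi)\in L^1([0,\infty);X^s)$. Hence $\phi\in Y^s$ and $\phi$ scatters. Conversely, suppose that $\phi$ scatters. Then $B=\sup_t\|\phi(t)\|_{X^s}$ is finite, and $\eta_T=\|U(t-T)\phi(T)\|_{\Zav([T,\infty))}$ tends to zero as $T\to\infty$ by Lemma \ref{lem:lin}(c). The continuous function $y(t)=\|\phi\|_{\Zav([T,t])}$ satisfies $y(T)=0$ and $y\le\eta_T+CBy^{2\sigma}$. It is therefore bounded if $T$ is large.
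\end{proof}

\section{Oscillatory terms and averaging}\label{sec:aver}

Regard $f(v)=v^{\sigma+1}\bar v^{\sigma}$ as a polynomial in $v$ and $\bar v$, and let primes denote $z$-derivatives. If $(i\pa_t-\calH_z)v=g$, then
\begin{equation}\label{chain}
(i\pa_t-\calH_z)f(v)=Q(v)+f_v\,g-f_{\bar v}\,\bar g,
\end{equation}
where
\[
Q(v)=f_{\bar v}\,\bar v''+\tfrac12f_{vv}\,(v')^2+f_{v\bar v}\,|v'|^2+\tfrac12f_{\bar v\bar v}\,(\bar v')^2 .
\]
The potential has dropped out because $vf_v-\bar vf_{\bar v}=f$. One can also write
\[
Q(v)=-i\sigma|v|^{2\sigma-2}(\im\bar vv')'\,v+(|v|^{2\sigma})'v'+\tfrac12(|v|^{2\sigma})''v,
\]
and from this form one reads off that, for real $\chi=\chi(z)$,
\begin{equation}\label{gauge}
Q(e^{i\chi}v)=e^{i\chi}\big(Q(v)-i\sigma\chi''f(v)\big).
\end{equation}
The inequality $\|v'\|_{L^4(\R)}^2\lesssim\|v\|_{L^\infty(\R)}\|v''\|_{L^2(\R)}$ gives
\begin{equation}\label{Qcrude}
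\|Q(v)\|_{L^2}\lesssim\|v\|_{L^\infty}^{2\sigma}\|v''\|_{L^2}.
\end{equation}
The next lemma shows that, after integration in time, one derivative in $z$ is enough.

\begin{lemma}\label{lem:key}
Let $V=0$, $u\in Y^2(I)$, $w\in Y^0(I)$ and $t_1\in I$. For every measurable $k$ with $|k|\le1$,
\[
\Big|\int_0^{t_1}\!\!\int_0^{2\pi}k(t,\theta)\,\big\langle Q(e^{-i\theta\calH}u(t)),e^{-i\theta\calH}w(t)\big\rangle\,d\theta\,dt\Big|\lesssim\|u\|_{Y^s}^{2\sigma+1}\|w\|_{Y^0}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: linear estimates in $z$.} We use three known estimates for $U(t)=e^{it\pa_z^2/2}$ on the line:
\begin{gather*}
\||\pa_z|^{1/2}U(t)h\|_{L^\infty_zL^2_t(\R)}\lesssim\|h\|_{L^2},\qquad \|U(t)h\|_{L^4_zL^\infty_t(\R)}\lesssim\|h\|_{\dot H^{1/4}},\\
\|U(t)h\|_{L^2_zL^\infty_t([0,T])}\lesssim_{T,\mu}\|h\|_{H^\mu}\quad(\mu>\tfrac12).
\end{gather*}
The first two are in \cite{KPV1}, and the third is in \cite{Sj}. The Riesz potential has a positive kernel, so the second estimate and the Hardy--Littlewood--Sobolev inequality give $\|U(t)h\|_{L^{2\sigma}_zL^\infty_t}\lesssim\|h\|_{\dot H^{1/2-1/(2\sigma)}}$ for $\sigma\ge2$. All exponents are at least $2$. Hence these estimates extend to functions with values in a Hilbert space $\hh$, by expansion in an orthonormal basis and Minkowski's inequality.

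Let $\beta=s-r$, so that $\beta=\frac12$ for $\sigma\ge2$ and $\beta=\frac34$ for $\sigma=1$. Then
\begin{equation}\label{embed}
X^s\subset H^1_z(\hh_0)\cap H^\beta_z(\hh_r).
\end{equation}
Let $\Delta_N$, $N\in2^\Z$, be smooth Littlewood--Paley projections in $z$, and $\Delta_{\le N}=\sum_{M\le N}\Delta_M$. For a space $E$ of functions of $z$, write $[h]_E=\|h(0)\|_E+\|(i\pa_t+\frac12\pa_z^2)h\|_{L^1(I;E)}$. Duhamel's formula gives
\begin{equation}\label{KM}
\|\Delta_Nh\|_{L^\infty_zL^2_t\hh}\lesssim N^{-1/2}[\Delta_Nh]_{L^2_z(\hh)},\qquad
\|h\|_{L^{2\sigma}_zL^\infty_t\hh}\lesssim[h]_{H^\beta_z(\hh)},
\end{equation}
where $t$ ranges over $I$. Put
\[
a_N=[\Delta_Nu]_{L^2_z(\hh_0)},\qquad b_N=[\Delta_Nw]_{L^2_z(\hh_0)},\qquad c_N=[\Delta_Nu]_{L^2_z(\hh_r)}.
\]
By \eqref{embed} and Minkowski's inequality,
\begin{equation}\label{ell2}
\|Na_N\|_{\ell^2}+\|\langle N\rangle^\beta c_N\|_{\ell^2}\lesssim\|u\|_{Y^s},\qquad\|b_N\|_{\ell^2}\lesssim\|w\|_{Y^0}.
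\end{equation}

\emph{Step 2: a multilinear bound.} Let $\Lambda(h_0,\dots,h_{2\sigma+1})$ be the integral over $(t,\theta,x,z)$ of $k$ times the product of the functions $e^{-i\theta\calH}h_j$, some of them conjugated. The quantity to be estimated is a linear combination of such integrals, in which $h_0=w$ and $h_j=\pa_z^{\alpha_j}u$ for $j\ge1$, with $\sum\alpha_j=2$.

Choose $\hh^j=\hh_0$ for any two indices, and $\hh^j=\hh_r$ for the other $2\sigma$. For fixed $(t,z)$, put the former factors in $L^\infty_\theta L^2_x$ and the latter in $L^{2\sigma}_\theta L^\infty_x$. By Lemma \ref{lem:lin}(a), the integral over $(\theta,x)$ is $O(\prod_j\|h_j(t,\cdot,z)\|_{\hh^j})$. H\"older's inequality in $t$ and then in $z$ gives, for any pair $j_1\ne j_2$,
\begin{equation}\label{holder}
|\Lambda|\lesssim\prod_{j\in\{j_1,j_2\}}\|h_j\|_{L^\infty_zL^2_t\hh^j}\prod_{j\notin\{j_1,j_2\}}\|h_j\|_{L^{2\sigma}_zL^\infty_t\hh^j}.
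\end{equation}

\emph{Step 3: summation.} Decompose every factor dyadically in $z$. The expansion converges because $u\in C(I;X^2)$ and $w\in C(I;L^2)$. Let $j_1$ and $j_2$ be the indices carrying the largest frequency $N$ and the second largest frequency $N'$, with ties resolved in favor of the smaller index. For fixed $j_1,j_2,N,N'$, the sum over the remaining frequencies replaces each remaining factor by its image under $\Delta_{\le N'}$ or $\Delta_{\le N'/2}$. The $z$-integral vanishes unless $N'\le N\lesssim N'$.

On these pieces, $\pa_z$ acts as convolution in $z$ with a kernel of $L^1$ norm $O(N)$. Thus the two derivatives cost $N^2$ in the norms of \eqref{holder}. By \eqref{KM}, the factors $j_1$ and $j_2$ together gain $N^{-1}$. There are two cases.

Suppose first that $0\in\{j_1,j_2\}$. We measure these two factors in $\hh_0$, and the other $2\sigma$ copies of $u$ in $\hh_r$. By \eqref{embed} and \eqref{KM}, the contribution is at most a constant times
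\[
\|u\|_{Y^s}^{2\sigma}\sum_{N\simeq N'}Na_N\,b_{N'}.
\]

Suppose next that $0\notin\{j_1,j_2\}$. We measure $w$ and the factor $j_1$ in $\hh_0$, and all other factors in $\hh_r$. By \eqref{KM}, the low frequency part of $w$ has $L^{2\sigma}_zL^\infty_t\hh_0$ norm $O(\langle N'\rangle^\beta\|w\|_{Y^0})$. The contribution is at most a constant times
\[
\|u\|_{Y^s}^{2\sigma-1}\|w\|_{Y^0}\sum_{N\simeq N'}Na_N\,\langle N'\rangle^\beta c_{N'}.
\]
In both cases the Cauchy--Schwarz inequality and \eqref{ell2} finish the proof.
\end{proof}

We apply this lemma to the oscillatory term
\[
\calE^\eps[u](t)=\int_0^tU(t-\tau)\big(F(\tau/\eps^2,u(\tau))-\Fav(u(\tau))\big)\,d\tau .
\]

\begin{proposition}\label{prop:osc}
Let $u\in Y^s(I)$.

\noindent{\rm (a)} If $V=\frac b2z^2+V_1$ with $V_1$ bounded, then $\|\calE^\eps[u]\|_{L^\infty(I;L^2)}\lesssim\eps^2\|u\|_{Y^s}^{2\sigma+1}$.

\noindent{\rm (b)} If $I$ is bounded, then for every $V$
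\[
\|\calE^\eps[u]\|_{L^\infty(I;L^2)}\lesssim\eps^2\|u\|_{Y^s}^{2\sigma}\big(\|u\|_{Y^s}+\|\calA u\|_{L^\infty(I;L^2)}\big).
\]

\noindent{\rm (c)} For every $V$, $\|\calE^\eps[u]\|_{L^\infty(I;X^s)}+\|\calE^\eps[u]\|_{Z_\eps(I)}\to0$ as $\eps\to0$.
\end{proposition}

\begin{proof}
By \eqref{prod} and \eqref{transfer}, the map $\calE^\eps:Y^s\to Y^s$ is Lipschitz on bounded sets, uniformly in $\eps$. The functions $u_K(t)=U(t)\mathbf 1_{\{\calL\le K\}}U(-t)u(t)$ belong to $Y^2$ and converge to $u$ in $Y^s$ as $K\to\infty$. They also satisfy $\|u_K(t)\|_{D(\calA)}\lesssim\|u(t)\|_{D(\calA)}$. So in (a) and (b) we may assume $u\in Y^2$. Since $X^2\subset L^\infty$, this justifies the computations below.

Let $k(\vartheta,\theta)=\mathbf 1_{\{\theta\le\vartheta\}}-\frac\vartheta{2\pi}$ for $\vartheta,\theta\in[0,2\pi)$, extended periodically in $\vartheta$. Then $|k|\le1$ and
\[
\calF(\vartheta,u):=\int_0^\vartheta\big(F(\theta,u)-\Fav(u)\big)d\theta=\int_0^{2\pi}k(\vartheta,\theta)F(\theta,u)\,d\theta .
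\]
Put $v=e^{-i\theta\calH}u$ and $g=e^{-i\theta\calH}(i\pa_t-\calH_z)u$. We apply Duhamel's formula to $t\mapsto\calF(t/\eps^2,u(t))$, which vanishes at $t=0$, and use \eqref{chain}. This gives
\begin{equation}\label{normalform}
\begin{aligned}
\eps^{-2}\calE^\eps[u](t)={}&\calF(t/\eps^2,u(t))\\
&+i\int_0^tU(t-\tau)\int_0^{2\pi}k(\tau/\eps^2,\theta)\,e^{i\theta\calH}\big(Q(v)+f_vg-f_{\bar v}\bar g\big)\,d\theta\,d\tau .
\end{aligned}
\end{equation}
By Lemma \ref{lem:lin}(a), $\int_0^{2\pi}\|v(\tau)\|_{L^\infty}^{2\sigma}d\theta\lesssim\|u\|_{Y^s}^{2\sigma}$ for every $\tau\in I$. Hence the first term and the terms containing $g$ are $O(\|u\|_{Y^s}^{2\sigma+1})$ in $L^2$. Estimating $Q(v)$ by \eqref{Qcrude}, we obtain (b).

For (a), we test the term containing $Q$ against a unit vector $w_0\in L^2$ and set $w(\tau)=U(\tau-t)w_0$. We must show that
\begin{equation}\label{tested}
\Big|\int_0^t\!\!\int_0^{2\pi}k(\tau/\eps^2,\theta)\,\big\langle Q(e^{-i\theta\calH}u),e^{-i\theta\calH}w\big\rangle\,d\theta\,d\tau\Big|\lesssim\|u\|_{Y^s}^{2\sigma+1}.
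\end{equation}
For $V=0$ this is Lemma \ref{lem:key}. Otherwise $I$ is bounded, and we use the lens transform (see \cite{Ca}). Split $I$ into finitely many intervals $J=[t_0,t_1]$ on which the solution of $\ddot\gamma+b\gamma=0$, $\gamma(t_0)=1$, $\dot\gamma(t_0)=0$ stays in $[\frac12,2]$. On $J$, define $\tilde u$ by
\[
u(\tau,x,z)=\gamma^{-1/2}e^{i\dot\gamma z^2/(2\gamma)}\,\tilde u(\tilde\tau,x,z/\gamma),\qquad\tilde\tau=\int_{t_0}^\tau\gamma^{-2},
\]
and define $\tilde w$ in the same way. This transformation commutes with $e^{-i\theta\calH}$, and it turns $i\pa_\tau+\frac12\pa_z^2-\frac b2z^2$ into $\gamma^{-2}(i\pa_{\tilde\tau}+\frac12\pa_z^2)$. At each time it maps $X^\kappa$, $0\le\kappa\le2$, boundedly into the space $X^\kappa$ associated with $V=0$. Indeed, for $b=0$ it is the identity. For $b\ne0$ the norm of $X^\kappa$ contains the weight $|z|^\kappa$, so the claim is clear for $\kappa=0,2$ and follows in general by interpolation.

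Multiplication by $V_1$ is bounded on $X^\kappa$, because $V_1$ and $V_1''$, and therefore $V_1'$, are bounded. Treating $V_1u$ and $V_1w$ as source terms, we see that $\|\tilde u\|_{Y^s}\lesssim\|u\|_{Y^s}$ and $\|\tilde w\|_{Y^0}\lesssim1$, where the norms on the left are those for $V=0$. By \eqref{gauge},
\begin{align*}
\langle Q(e^{-i\theta\calH}u),e^{-i\theta\calH}w\rangle
={}&\gamma^{-\sigma-2}\langle Q(e^{-i\theta\calH}\tilde u),e^{-i\theta\calH}\tilde w\rangle\\
&-i\sigma\frac{\dot\gamma}\gamma\langle f(e^{-i\theta\calH}u),e^{-i\theta\calH}w\rangle .
\end{align*}
Lemma \ref{lem:key} bounds the contribution of the first term, and Lemma \ref{lem:lin}(a) that of the second. This proves \eqref{tested} and hence (a).

To prove (c), fix $K$. The function $\calE^\eps[u_K]$ is bounded in $L^\infty X^2$ by \eqref{tame}. It tends to zero in $L^\infty L^2$, by (b) if $I$ is bounded and by (a) otherwise. As $s<2$, it tends to zero in $L^\infty X^s$. By the uniform Lipschitz bound, the same is true of $\calE^\eps[u]$.

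For the $Z_\eps$ norm we use the subdivision behind the embedding $V^p\subset U^q$, $p<q$; see \cite{HHK}. By \eqref{tame}, the norm of $F(t/\eps^2,u)-\Fav(u)$ in $L^1(I;X^s)$ is at most some $B$ independent of $\eps$. Split $I$ into $n$ intervals on each of which this norm is at most $B/n$. Applying \eqref{transfer} on each interval and summing the $2\sigma$-th powers, we get
\[
\|\calE^\eps[u]\|_{Z_\eps(I)}\lesssim n^{1/(2\sigma)}\big(\|\calE^\eps[u]\|_{L^\infty(I;X^s)}+B/n\big).
\]
Now let $\eps\to0$, and then $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmain}{\rm(i)} and {\rm(iii)}, and of the upper bound in \eqref{rate}]
Let $I=[0,T]$ with $T<\Tmax$, or let $I=[0,\infty)$ in the situation of (iii). By Proposition \ref{prop:LWP}, $\phi\in Y^s(I)$. Thus $\|\phi\|_{L^\infty(I;X^s)}+\|\phi\|_{Z_\eps(I)}\le B$, with $B$ independent of $\eps$. On the part of $I$ where $\phi^\eps$ exists, the difference $u^\eps=\phi^\eps-\phi$ satisfies
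\begin{equation}\label{diff}
u^\eps(t)=-i\lambda\calE^\eps[\phi](t)-i\lambda\int_0^tU(t-\tau)G(\tau)\,d\tau,
\end{equation}
where $G(t)=F(t/\eps^2,\phi^\eps(t))-F(t/\eps^2,\phi(t))$. Set
\[
\delta_\eps=\|\calE^\eps[\phi]\|_{L^\infty(I;X^s)}+\|\calE^\eps[\phi]\|_{Z_\eps(I)},\qquad y(t)=\delta_\eps+\|G\|_{L^1([0,t];X^s)}.
\]
Then $\delta_\eps\to0$ by Proposition \ref{prop:osc}(c), and \eqref{transfer} gives
\begin{equation}\label{boot}
\|u^\eps\|_{L^\infty([0,t];X^s)}+\|u^\eps\|_{Z_\eps([0,t])}\le C_0\,y(t).
\end{equation}

Given $\eta\in(0,1]$, split $I$ into at most $m=\lceil(B/\eta)^{2\sigma}\rceil$ intervals with endpoints $t_j$, on each of which the $Z_\eps$ norm of $\phi$ is at most $\eta$. The points $t_j$ may depend on $\eps$, but $m$ does not. If $t\in[t_j,t_{j+1}]$ and $C_0y(t)\le\eta$, then \eqref{prod} and \eqref{boot} give
\[
y(t)\le y(t_j)+C\big(\eta^{2\sigma}+\eta^{2\sigma-1}(B+1)\big)y(t).
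\]
Fix $\eta$ so that the coefficient of $y(t)$ on the right is at most $\frac12$. Then $y(t)\le2y(t_j)$. Since $y$ is nondecreasing, induction on $j$ shows that $C_0y(t)\le\eta$ implies $y(t)\le2^m\delta_\eps$.

Let $\eps$ be so small that $C_02^m\delta_\eps<\eta$. By continuity, $y(t)\le2^m\delta_\eps$ as long as $\phi^\eps$ exists in $I$. By \eqref{boot} and Proposition \ref{prop:LWP}(b), $\phi^\eps$ exists on all of $I$, and $u^\eps\to0$ in $L^\infty(I;X^s)$. This proves (i). It also shows that $\phi^\eps$ is bounded in $Y^s(I)$, uniformly for small $\eps$.

Next, \eqref{diff}, \eqref{prod} with $\kappa=0$ and Gronwall's lemma yield
\[
\|u^\eps\|_{L^\infty(I;L^2)}\le|\lambda|\,\|\calE^\eps[\phi]\|_{L^\infty(I;L^2)}\exp\Big(C\|\phi^\eps\|_{Z_\eps(I)}^{2\sigma}+C\|\phi\|_{Z_\eps(I)}^{2\sigma}\Big).
\]
Under the first hypothesis of (ii), the right side is $O(\eps^2)$ by Proposition \ref{prop:osc}(a). Under the second we use Propositions \ref{prop:LWP}(a) and \ref{prop:osc}(b).

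Finally, let $I=[0,\infty)$. Since $\phi^\eps\in Y^s(I)$, the limit $\phi_+^\eps=\lim_{t\to\infty}U(-t)\phi^\eps(t)$ exists in $X^s$. The bounds on $\phi_+^\eps-\phi_+$ follow from those on $u^\eps$ by letting $t\to\infty$.
\end{proof}

\begin{proof}[Proof of the lower bound in \eqref{rate}]
We look at the first fast period. For $\vartheta\in[0,2\pi]$,
\[
\eps^{-2}u^\eps(\eps^2\vartheta)=-i\lambda\int_0^\vartheta U(\eps^2(\vartheta-\theta))\big(F(\theta,\phi^\eps(\eps^2\theta))-\Fav(\phi(\eps^2\theta))\big)\,d\theta .
\]
By (i), $\phi^\eps(\eps^2\theta)\to\psi_0$ in $L^2$, uniformly in $\theta$. By Lemma \ref{lem:lin}(b) with $J=[0,2\pi\eps^2]$ and the uniform bound in $Y^s$, the functions $e^{-i\theta\calH}\phi^\eps(\eps^2\theta)$ are bounded in $L^{2\sigma}_\theta L^\infty$. Hence $F(\theta,\phi^\eps(\eps^2\theta))\to F(\theta,\psi_0)$ in $L^1_\theta L^2$, and
\[
\eps^{-2}u^\eps(\eps^2\vartheta)\to-i\lambda\calF(\vartheta,\psi_0)\quad\text{in }L^2 .
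\]
It remains to show that $\calF(\cdot,\psi_0)\equiv0$ implies $\psi_0=0$.

Suppose that $\calF(\cdot,\psi_0)\equiv0$, and put $v=e^{-i\theta\calH}\psi_0$ and $h=e^{-i\theta\calH}\Fav(\psi_0)$. Both are continuous in $\theta$ with values in $X^1$. For almost every $\theta$ we have $v\in L^\infty$ and $h=|v|^{2\sigma}v$. Thus $\langle\chi h,v\rangle$ is real for all $\theta$ and all real $\chi\in C_0^\infty(\R^2)$. With $\nabla_A=\nabla_x+\frac i2x^\perp$, the linear equations satisfied by $h$ and $v$ give
\[
\frac d{d\theta}\langle\chi h,v\rangle=\frac i2\int_{\R^3}\nabla\chi\cdot\big(h\,\overline{\nabla_Av}-\bar v\,\nabla_Ah\big).
\]
Fix $\theta$ such that $v\in L^\infty$ and $h=|v|^{2\sigma}v$. Taking imaginary parts, we obtain
\[
0=-\frac12\int_{\R^3}|v|^2\,\nabla\chi\cdot\nabla_x|v|^{2\sigma}=\frac\sigma{2\sigma+2}\int_{\R^3}|v|^{2\sigma+2}\Delta_x\chi .
\]
So the integrable function $x\mapsto\int|v|^{2\sigma+2}dz$ is harmonic on $\R^2$, and hence zero. Therefore $\psi_0=0$.
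\end{proof}

\section{Long time dynamics of the averaged model}\label{sec:long}

In this section $V=0$ and $\lambda>0$. For the solution $\phi$ of \eqref{av} we define the following functions of $(t,z)$:
\begin{gather*}
\rho=\int|\phi|^2dx,\qquad j=\im\int\bar\phi\,\pa_z\phi\,dx,\qquad e=\int|\pa_z\phi|^2dx,\\
p=\frac1{2\pi}\int_0^{2\pi}\!\!\int|e^{-i\theta\calH}\phi|^{2\sigma+2}dx\,d\theta .
\end{gather*}
The next lemma adapts the one-dimensional interaction Morawetz estimate \cite{CGT,PV} and the pseudo-conformal law \cite{GV}. For the analogue of the former on waveguides, see \cite{TV}.

\begin{lemma}\label{lem:decay}
The norm $\|\phi(t)\|_{X^1}$ is bounded on $[0,\Tmax)$. If $\sigma\ge3$, or if $\sigma=2$ and $z\psi_0\in L^2$, then
\begin{equation}\label{decay}
\int_0^{\Tmax}\|\rho(t)\|_{L^\infty(\R)}^\sigma\,dt<\infty .
\end{equation}
\end{lemma}

\begin{proof}
The free group is locally bounded on $D((\calH-\pa_z^2+z^2)^{\kappa/2})$ for every $\kappa$, and Lemma \ref{lem:prod} holds in these spaces. As in Proposition \ref{prop:LWP}(a), data in their intersection give solutions that stay in it up to $\Tmax$. The bounds below involve only $\|\psi_0\|_{X^s}$ and, for $\sigma=2$, $\|z\psi_0\|_{L^2}$. By density and continuous dependence, it suffices to prove them for such data.

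The operator $e^{-i\theta\calH}$ is unitary in $x$ and commutes with $\pa_z$. Hence the usual local conservation laws survive the averaging:
\begin{equation}\label{local}
\pa_t\rho+\pa_zj=0,\qquad\pa_tj+\pa_z\Big(e-\frac14\pa_z^2\rho+\frac{\lambda\sigma}{\sigma+1}p\Big)=0 .
\end{equation}
The mass and the energy $E=\int(\frac12e+\frac\lambda{\sigma+1}p)\,dz$ are conserved, and $E$ is finite by Lemma \ref{lem:lin}(a). The quantity $\int p\,dz$ is unchanged when $\phi$ is replaced by $e^{-i\alpha\calH}\phi$. Differentiating at $\alpha=0$ gives $\im\langle\Fav(\phi),\calH\phi\rangle=0$, so $\langle\calH\phi,\phi\rangle$ is conserved as well (compare \cite{K1,K3}). These three laws bound $\|\phi\|_{X^1}$, and therefore also $\|\rho\|_{L^1}$, $\|\rho\|_{L^\infty}$ and $\|j\|_{L^1}$.

By \eqref{local} and the inequality $j^2\le\rho e$,
\[
\frac d{dt}\iint_{y<z}\rho(y)j(z)\,dy\,dz=\int\Big(\rho e-j^2+\frac14(\pa_z\rho)^2+\frac{\lambda\sigma}{\sigma+1}\rho p\Big)dz\ge\frac14\|\pa_z\rho\|_{L^2}^2 .
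\]
The double integral is bounded, so $\pa_z\rho\in L^2([0,\Tmax)\times\R)$. Since $\|\rho\|_{L^\infty}^3\lesssim\|\rho\|_{L^1}\|\pa_z\rho\|_{L^2}^2$, we obtain \eqref{decay} for $\sigma=3$, and then for all $\sigma\ge3$.

For $\sigma=2$, \eqref{local} shows that
\[
\int(z^2\rho-2tzj)\,dz+2t^2E=\|(z+it\pa_z)\phi\|_{L^2}^2+\frac{2\lambda t^2}3\int p\,dz
\]
is constant in time. As $t\,\pa_z\rho=2\im\int\bar\phi\,(z+it\pa_z)\phi\,dx$, it follows that
\[
\|\rho(t)\|_{L^\infty}\le\tfrac12\|\pa_z\rho(t)\|_{L^1}\le t^{-1}\|\psi_0\|_{L^2}\|z\psi_0\|_{L^2}.
\]
Together with the boundedness of $\rho$, this gives \eqref{decay}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmain}{\rm(iv)}]
By Proposition \ref{prop:LWP}(c), it suffices to show that $\|\phi\|_{\Zav([0,\Tmax))}$ is finite. For any interval $J\subset[0,\Tmax)$, \eqref{bern} gives
\begin{equation}\label{low}
\|P_{\le N}\phi\|_{\Zav(J)}\lesssim N^{1/2}\Big(\int_J\|\rho(t)\|_{L^\infty}^\sigma\,dt\Big)^{1/(2\sigma)}.
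\end{equation}
If $\psi_0=P_n\psi_0$, then $\phi=P_{\le n+1}\phi$, and the claim follows from \eqref{decay}.

Now let $\sigma\in\{2,3\}$ and $B=\sup_t\|\phi(t)\|_{X^1}$. Lemma \ref{lem:lin}(c) applies with $\kappa=\frac{11}{12}$, and $\|(1-P_{\le N})u\|_{X^{11/12}}\le N^{-1/24}\|u\|_{X^1}$. Hence Duhamel's formula and \eqref{tame} with $\kappa=1$ give, for every compact interval $J\subset[0,\Tmax)$,
\[
\|(1-P_{\le N})\phi\|_{\Zav(J)}\le CN^{-1/24}B\big(1+\|\phi\|_{\Zav(J)}^{2\sigma}\big).
\]
Fix $N$ so that $CN^{-1/24}B\le\frac14$. By \eqref{decay} and \eqref{low}, we can split $[0,\Tmax)$ into finitely many intervals, on each of which the $\Zav$ norm of $P_{\le N}\phi$ is at most $\frac14$. On such an interval, with left endpoint $t_0$, the continuous function $y(t)=\|\phi\|_{\Zav([t_0,t])}$ satisfies $y(t_0)=0$ and $y\le\frac12+\frac14y^{2\sigma}$. It therefore never reaches the value $1$. Summing over the intervals completes the proof.
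\end{proof}

\end{document}
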